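# Exact combinatorial criteria for Hopf bifurcation in interaction networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angeli, Banaji and Pantea gave a graph condition that is sufficient to keep the nonreal eigenvalues of a product of two sign patterns out of a half-plane. We replace it by a necessary and sufficient condition that can be tested in polynomial time. We also determine all nonzero eigenvalues of such a family, and exactly when a simple pair can cross the imaginary axis. When one factor is fixed, as in chemical reaction networks, we sharpen their three classes of applications to equivalences and show that the general problem is coNP-hard. An example disproves a conjecture of Vassena and Stadler.

## 1. Setting and known results

Let $\mathcal Q(A)$ be the set of real matrices with the sign pattern of $A$, and let $\mathcal Q_0(A)$ be its closure. For $A\in\mathbb R^{n\times m}$ and $B\in\mathbb R^{m\times n}$ put
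$$\mathcal J=\{-A'B': A'\in\mathcal Q_0(A),\ B'\in\mathcal Q_0(B)\},\qquad \mathcal J_A=\{-AB':B'\in\mathcal Q_0(B)\}.$$
These are the Jacobians of interaction networks with prescribed signs and with prescribed stoichiometry, respectively. Taking $B=I$ shows that every closed qualitative class of square matrices has the form $\mathcal J$.

A family has **property (H)** if no member has a nonreal eigenvalue with positive real part. This property excludes Hopf bifurcation.

The main result of Angeli, Banaji and Pantea [1] concerns the DSR$^{[2]}$ graph, which encodes the second additive compound $(AB)^{[2]}$. If this graph has no even cycles, then $\mathcal J$ has (H). If it satisfies a weaker labelled condition, called odd\*, then $\mathcal J_A$ has (H). They derive sufficient conditions for three classes of networks:

- networks with three species (Theorem 6.1);
- "steady" networks with at most two species per reaction (Theorem 6.4);
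- acyclic networks (Theorem 6.5).

Later criteria are also one-sided. Banaji [2] and Angeli, Al-Radhawi and Sontag [3] give further sufficient conditions for the absence of Hopf bifurcation or oscillation. The papers [4, 5, 6] give sufficient conditions for the presence of instability or oscillation.

Exact criteria are known for the $P_0$ property of products [1, §2]. For a single sign pattern, they are known for stability [7] and for requiring all eigenvalues to be real, nonreal or imaginary [8]. To my knowledge, no exact combinatorial criterion was known for (H) or for Hopf crossing, even for a single pattern of arbitrary order. The recent preprint [9] concerns realizable eigenvalue angles; I have not been able to compare its results with Theorem B below.

## 2. New results

Let $G$ be the digraph on $V=\{S_1,\dots,S_n,R_1,\dots,R_m\}$ with

- an arc $R_j\to S_i$ with the sign of $-A_{ij}$ whenever $A_{ij}\ne0$;
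- an arc $S_i\to R_j$ with the sign of $B_{ji}$ whenever $B_{ji}\neq0$.

Cycles are directed and simple, and two antiparallel arcs count as a cycle. The sign of a cycle is the product of the signs of its arcs. Positive and negative cycles correspond to the e-cycles and o-cycles of the DSR graph in [1], where an undirected edge becomes a negative cycle with two arcs.

A **packing** $F$ is a possibly empty set of vertex-disjoint cycles. Write
$$\ell(F)=\#\{S\text{-vertices covered by }F\},\qquad \nu(F)=\#\{\text{positive cycles in }F\}.$$
A packing defines a permutation $\sigma_F$ of $V$ that fixes the uncovered vertices. Packings $F,F'$ are **adjacent** if $\sigma_F^{-1}\sigma_{F'}$ has exactly one nontrivial cycle. For example, adding a cycle to a packing gives an adjacent packing. For a function $f$ of packings, write $\Delta f=f(F)-f(F')$.

Call $(A_0,B_0)\in\mathcal Q_0(A)\times\mathcal Q_0(B)$ a **Hopf point** if $-A_0B_0$ has an algebraically simple, nonzero imaginary eigenvalue whose continuation $\lambda$ has real parts of both signs in every relative neighbourhood of $(A_0,B_0)$. A Hopf point is **transversal** if it lies in $\mathcal Q(A)\times\mathcal Q(B)$ and $d\operatorname{Re}\lambda\neq0$ there.

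**Theorem A (crossing).** *The following are equivalent.*

1. *There is no Hopf point.*
2. *There is no transversal Hopf point.*
3. *There are integers $h(F)\equiv\ell(F)-2\nu(F)\pmod 4$ such that $|\Delta h|\le2$ for all adjacent packings.*

Put $c_\theta(F)=(-1)^{\nu(F)}\mathrm e^{\mathrm i\theta\ell(F)}$, and let $\operatorname{Arg}$ denote the principal argument.

**Theorem B (spectrum).** *Let $r>0$. No member of $\mathcal J$ has the eigenvalue $r\mathrm e^{\mathrm i\theta}$ if and only if both of the following hold:*

1. *$c_\theta(C)\ne-1$ for every cycle $C$;*
2. *the function $\Phi_\theta(F)=\sum_{C\in F}\operatorname{Arg}c_\theta(C)$ satisfies $|\Delta\Phi_\theta|\le\pi$ for all adjacent packings.*

At $\theta=0$ this is the known condition that there are no positive cycles. At $\theta=\pi/2$ it answers question Q2 of [1] for $\mathcal J$.

**Theorem C (half-plane).** *The family $\mathcal J$ has property (H) if and only if all adjacent packings satisfy*
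$$|\Delta\nu|\le1\qquad\text{and}\qquad|\Delta\ell-2\Delta\nu|\le2.\tag{$*$}$$
*This can be decided in polynomial time.*

Applied to $(A,B)$ and $(-A,B)$, Theorem C answers Q3, the main question of [1], for $\mathcal J$.

The remaining results concern fixed $A$. Suppose $B\in\mathcal Q_0(A^t)$. Call a cycle $C=(S_{i_1},R_{j_1},\dots,S_{i_\ell},R_{j_\ell})$ *long* if $\ell\ge2$. With $i_{\ell+1}=i_1$, put
$$g(C)=\prod_{k=1}^{\ell}\frac{|A_{i_{k+1}j_k}|}{|A_{i_kj_k}|},\qquad \kappa_\ell=\sec^\ell(\pi/\ell)\quad(\kappa_2=\infty).$$

**Theorem D (secant criterion).** *Let $B\in\mathcal Q_0(A^t)$. Suppose column $j$ of $A$ has exactly two nonzero entries whenever $R_j$ lies on a long cycle. Then no member of $\mathcal J_A$ has an eigenvalue with positive real part if and only if every long cycle satisfies*
$$g(C)\le1\ \text{ if $C$ is positive},\qquad g(C)\le\kappa_{\ell(C)}\ \text{ if $C$ is negative}.$$
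*If these inequalities hold, and hold strictly for negative cycles, then all nonzero eigenvalues have negative real part.*

Steady networks have $g\equiv1$, and acyclic networks have no long cycles. So the semistability conclusions of Theorems 6.4 and 6.5 of [1] are special cases, after transposing or taking closures.

For a $3\times3$ matrix $K$, let $m_i(K)$ be the principal minor omitting index $i$.

**Theorem E (three species).** *Let $n=3$ and $A_{ij}B_{ji}\ge0$ for all $i,j$. Let $\mathcal K$ be the finite set of matrices whose $i$th column, for each $i$, is $\operatorname{sign}(B_{ji})$ times column $j$ of $A$ for some $j=j(i)$. Suppose $m_i(K)\ge0$ for all $i$ and all $K\in\mathcal K$. Then $\mathcal J_A$ has (H) if and only if*
$$\det K\le\Big(\sum_{i=1}^3\sqrt{K_{ii}\,m_i(K)}\Big)^2\qquad\text{for all }K\in\mathcal K.$$

Hypothesis (i) of [1, Theorem 6.1] implies the assumption $m_i\ge0$, because a negative minor would come from an e-cycle of length four that is not an s-cycle. Theorem E therefore replaces hypothesis (ii) of that theorem by an exact condition.

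**Theorem F (hardness).** *For integer $A$ with polynomially bounded entries and $B=A^t$, it is coNP-hard to decide whether $\mathcal J_A$ has (H). It is also coNP-hard to decide whether $\mathcal J_A$ avoids nonzero imaginary eigenvalues.*

These are the two reaction-network questions of [1, §2.2].

**Scope.** For fixed $A$ outside Theorems D and E, the odd\* test can still give information that our criteria do not. By Theorem F, no polynomial-time test for general fixed $A$ is exact unless P = NP. Theorem A concerns eigenvalue crossing only, and we do not determine the complexity of its criterion.

## 3. Lifting the phase of a determinant

Let $H$ be a bipartite graph of *rows* and *columns*, with edge set $E$ and at least one perfect matching. Give each edge $e$ a complex number $z_e$ of modulus one. For $w\in\mathbb R_{\ge0}^E$, the matrix with entries $w_ez_e$ has determinant
$$p(w)=\sum_Mc_M\prod_{e\in M}w_e,\qquad|c_M|=1,$$
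where $M$ runs over perfect matchings. This is the setting of ray patterns [10].

Perfect matchings are *adjacent* if their symmetric difference is one cycle. A **lift** is a real function $\Phi$ on perfect matchings such that $\mathrm e^{\mathrm i\Phi(M)}=c_M$ for all $M$, and $|\Phi(M)-\Phi(M')|\le\pi$ for adjacent $M,M'$.

**Lemma 1.** *If a lift exists, then $p$ has a continuous argument $\varphi$ on $U=\{w\ge0:p(w)\ne0\}$ such that*
$$|\varphi(w)-\varphi(w')|\le\pi\quad\text{whenever }w,w'\in U\text{ differ in only one row.}\tag{R}$$

The row-by-row induction below is in the spirit of Barvinok's argument for permanents [11].

*Proof.* For $K\subseteq E$, let $U_K$ be the set of points of $U$ supported in $K$. By induction on $|K|$, we construct a continuous argument on $U_K$ that satisfies (R) and has $\varphi(\mathbf 1_M)=\Phi(M)$ for every perfect matching $M\subseteq K$.

For an edge $e$, let $w^e$ be $w$ with all other entries in the row of $e$ set to zero. For each row $\rho$,
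$$p(w)=\sum_{e\in\rho}p(w^e).\tag{1}$$

*Uniqueness.* Given $w\in U_K$ and a row, choose $e$ in that row with $\operatorname{Re}(p(w^e)/p(w))>0$. The row can then be moved linearly to the unit vector at $e$ without leaving $U_K$. Doing this for each row in turn joins $w$ to some $\mathbf 1_M$. Thus continuity and the values $\Phi(M)$ determine $\varphi$, and the functions constructed for different $K$ agree on overlaps.

*Case 1: every row has at most two edges in $K$.* If $K$ contains no perfect matching, then $U_K$ is empty. Otherwise, ignore the edges that lie in no perfect matching of $K$, since they do not affect $p$. A remaining component with more than one edge has minimum degree at least two and equally many rows and columns. It is therefore a cycle. Hence, on $U_K$,
$$p=c_{M_0}\,\mu_0\prod_k(\mu_k+\zeta_k\mu_k'),\qquad|\zeta_k|=1.$$
Here $\mu_0$ is the monomial of the isolated edges, $\mu_k$ and $\mu'_k$ are the monomials of the two matchings of the $k$th cycle, and $M_0$ uses the first matching of each cycle.

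Call $k$ *degenerate* if $\zeta_k=-1$. Obtain $M(w)$ from $M_0$ by switching the degenerate cycles for which $\mu_k'(w)>\mu_k(w)$. This matching is locally constant on $U_K$. Define
$$\varphi(w)=\Phi(M(w))+\sum_{k\text{ nondegenerate}}\operatorname{Arg}(\mu_k+\zeta_k\mu_k').$$
This is a continuous argument of $p$. Switching a nondegenerate cycle from its first matching to its second must change $\Phi$ by exactly $\operatorname{Arg}\zeta_k$, so $\varphi(\mathbf 1_M)=\Phi(M)$.

Changing one row affects at most one $k$. It either changes one summand by less than $\pi$, or replaces $M(w)$ by an equal or adjacent matching. This proves (R).

*Case 2: some row $\rho$ has at least three edges in $K$.* Let $w\geq0$ be supported in $K$. For $e,f\in\rho$, the points $w^e$ and $w^f$ are supported in a common proper subset of $K$. By induction, the numbers $\varphi(w^e)$ with $e\in\rho$ and $p(w^e)\ne0$ span an interval $I(w)$ of length at most $\pi$. If $w\in U_K$, then (1) shows that $p(w)$ has exactly one argument in $I(w)$. Call it $\varphi(w)$. The values at matchings are correct.

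Suppose $w_k\to w$ in $U_K$. Then $\varphi(w_k^e)\to\varphi(w^e)$ whenever $p(w^e)\ne0$, so the distance from $\varphi(w)$ to $I(w_k)$ tends to zero. Hence $\limsup|\varphi(w_k)-\varphi(w)|\le\pi$. The difference also tends to zero modulo $2\pi$, so $\varphi$ is continuous.

It remains to prove (R). By continuity, $\varphi(w^e)$ does not depend on the size of $w_e>0$. So if $w,w'$ differ only in row $\rho$, then both $\varphi(w)$ and $\varphi(w')$ lie in $I((w+w')/2)$, and (R) holds.

Suppose they differ only in another row, and put $\delta=\varphi(w')-\varphi(w)$. The function $p$ is affine on the segment $[w,w']$. Therefore $|\delta|<\pi$ unless $p(w')/p(w)<0$, and in all cases
$$\delta\in[-\pi,\pi]\cup(\pi+2\pi\mathbb Z).\tag{2}$$

Let $u$ be the common row $\rho$ of $w$ and $w'$. Let $L(v)$ and $L'(v)$ be the two determinants after $u$ is replaced by a vector $v$ supported in $K\cap\rho$. The equations
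$$\operatorname{Re}\frac{L(v)}{L(u)}=1,\qquad\operatorname{Re}\frac{L'(v)}{L'(u)}=1$$
are two real linear equations in at least three unknowns. They have a line of solutions through $u$. Move $v$ along this line, within the nonnegative orthant, until some coordinate is zero.

Both determinants stay nonzero during this motion, so $\delta$ varies continuously in the set (2). At the end, induction gives $\delta\in[-\pi,\pi]$. This interval is a connected component of (2), so $|\delta|\le\pi$ also held at the start. ∎

A zero of $p$ is **regular** if the real differential $dp:\mathbb R^E\to\mathbb C$ is onto there.

**Lemma 2.** *If $p$ has no regular zero in $\mathbb R_{>0}^E$, then a lift exists.*

*Proof.* Delete the edges that lie in no perfect matching. Up to sign, $p$ is the product of the determinants of the components of $H$. A regular zero of one factor extends to a regular zero of $p$. Lifts of the factors add, up to a constant, to a lift for $p$, since adjacent matchings differ in only one component.

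We may therefore assume that $H$ is connected. Then $p$ is irreducible. Indeed, $p$ has degree one in the variables of each row and of each column. In any factorization, all variables of a row or column thus belong to the same factor, and connectivity puts all variables in one factor.

If every $c_M$ equals $\pm\mathrm e^{\mathrm i\gamma}$ for one $\gamma$, take $\Phi(M)\in\{\gamma,\gamma+\pi\}$. Assume this is not the case.

Fix an edge $e$ and write $p=Qw_e+R$, with $Q\neq0$ and $R$ independent of $w_e$. Let a bar denote conjugation of coefficients. If $R\bar Q$ were real at all real points, we would have $p\bar Q=\bar pQ$. Since $p\nmid Q$, this makes $\bar p$ a constant multiple of $p$, which is the excluded case. Hence almost every line parallel to the $w_e$-axis contains no zero of $p$.

For small $\varepsilon>0$, we can consequently choose a box $\prod_e[\alpha_e,\beta_e]$, with $0<\alpha_e<\varepsilon$ and $|\beta_e-1|<\varepsilon$, such that $p$ has no zero on its 1-skeleton.

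*Claim: $p$ has winding number zero around every 2-face of the box.* Suppose not. Then the face has an interior zero, and in coordinates centred there,
$$p=bs+ct+dst.$$
Here $b,c\ne0$, since there is no zero on the boundary. The zero is not regular, so after multiplying $p$ by a constant we may take $b,c$ real. Then $\operatorname{Im}d\ne0$, since a real function has winding number zero. As $\operatorname{Im}p=(\operatorname{Im}d)st$, the origin is the only zero in the face.

On a small circle about the origin, $\operatorname{Re}p\ne0$ wherever $bc\,st\ge0$. So $p$ omits one imaginary half-axis on that circle, and its winding number is zero. This contradiction proves the claim.

The boundaries of the 2-faces generate the integer cycles of the 1-skeleton. Thus $p$ has a continuous argument $\varphi$ on the 1-skeleton. It changes by less than $\pi$ along each edge of the box, because $p$ is affine there.

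Let $v_K$ be the corner with coordinates $\beta_e$ on $K$ and $\alpha_e$ elsewhere. As $\varepsilon\to0$,
$$p(v_K)=\sum_{M\subseteq K}c_M+o(1).$$
Let $\Phi(M)$ be the argument of $c_M$ nearest to $\varphi(v_M)$.

For adjacent $M,M'$, walk from $v_M$ to $v_{M\cup M'}$ by adding one element at a time, and then to $v_{M'}$ by deleting one at a time. The only perfect matchings in $M\cup M'$ are $M$ and $M'$. So every step changes $\varphi$ by $o(1)$, except possibly the two steps at $v_{M\cup M'}$.

If $c_{M'}\ne-c_M$, these two steps total $\operatorname{Arg}(c_{M'}/c_M)+o(1)$. If $c_{M'}=-c_M$, their total has modulus less than $2\pi$, while $\Phi(M')-\Phi(M)$ is an odd multiple of $\pi$. In both cases $|\Phi(M')-\Phi(M)|\le\pi$ for small $\varepsilon$. ∎

## 4. Proofs of the criteria

Consider the matrix, indexed by $V$,
$$T=\begin{pmatrix}I&\mathrm e^{\mathrm i\theta}A'\\-B'&I\end{pmatrix},\qquad \det T=\det(I+\mathrm e^{\mathrm i\theta}A'B').$$
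It is singular exactly when $\mathrm e^{-\mathrm i\theta}$ is an eigenvalue of $-A'B'$. By scaling and conjugation, it suffices to study this eigenvalue.

Apply Section 3 to the pattern of $T$ at $(A',B')=(A,B)$, including the diagonal entries. Perfect matchings correspond to packings, the two notions of adjacency agree, and the coefficient of $F$ is $c_\theta(F)$. When the diagonal weights are positive, dividing each row by its diagonal weight gives a matrix of the form $T$.

### Proof of Theorem B

Suppose every $T$ is nonsingular. Give weight one to the arcs of a cycle $C$ and weight zero to all other arcs. Then $\det T=1+c_\theta(C)$, so condition 1 holds.

Lemma 2 gives a lift $\Phi$, which we normalize so that $\Phi(\varnothing)=0$. Adding $C$ to a packing must change $\Phi$ by $\operatorname{Arg}c_\theta(C)$. Hence $\Phi=\Phi_\theta$, and condition 2 holds.

Conversely, assume both conditions and suppose some $T$ is singular. Choose a minimal singular principal submatrix $T_X$. Setting all off-diagonal entries outside $X\times X$ to zero keeps $T$ singular and within the class.

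By minimality, the adjugate of $T_X$ has nonzero diagonal entries. Since $T_X$ is singular, the adjugate has rank one. It therefore equals $xy^t$, where all coordinates of $x$ and $y$ are nonzero.

For a row $u\in X$, the terms of (1) are $T_{uv}x_vy_u$. By (R) they lie in a closed half-plane bounded by a line through $0$. They sum to zero, so they all lie on that line. The diagonal term $x_uy_u$ is nonzero. Hence some $v\ne u$ in $X$ satisfies $-T_{uv}x_v/x_u>0$.

Following these choices $u\mapsto v$ produces a cycle along which $\prod(-T_{uv})>0$. Its coefficient in the determinant is $-1$, contradicting condition 1. ∎

### Proof of the criterion in Theorem C

Property (H) says that the conditions of Theorem B hold for all $\theta\in(0,\pi/2)$.

Condition 1 holds throughout this interval exactly when negative cycles have $\ell\le2$ and positive cycles have $\ell\le4$. This is $(*)$ for the pairs $\{C\},\varnothing$. Under these bounds,
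$$\Phi_\theta(F)=\theta\ell(F)-\pi\nu(F).$$
This expression is affine in $\theta$. So $|\theta\,\Delta\ell-\pi\,\Delta\nu|\le\pi$ holds throughout the interval exactly when it holds at $\theta=0$ and $\theta=\pi/2$. That is $(*)$. ∎

### Proof of Theorem A

Take $\theta=\pi/2$. Statement 3 says precisely that a lift $\Phi=\pi h/2$ exists. Write $f(A',B')=\det(I+\mathrm iA'B')$. The implication $1\Rightarrow2$ is immediate.

$2\Rightarrow3$. Suppose no lift exists. By Lemma 2 and row scaling, $f$ has a regular zero $(A_0,B_0)\in\mathcal Q(A)\times\mathcal Q(B)$. Nearby, its zeros form a manifold $Z$ of regular zeros, whose tangent spaces are $\ker df$.

Let $\xi$ be the vector field generating the scaling $(A',B')\mapsto(tA',B')$. At a point of $Z$, we have $\xi f=0$ exactly when $-\mathrm i$ is a multiple eigenvalue. If this held throughout $Z$, then $\xi$ would be tangent to $Z$, and $f(tA_0,B_0)$ would vanish for all $t$ near $1$. This is impossible, since it is a polynomial in $t$ with constant term $1$.

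So at some point of $Z$ the eigenvalue $-\mathrm i$ is simple. Near that point, $f=(-\mathrm i-\lambda)q$ with $q$ smooth and nonzero. Since $df$ is onto $\mathbb C$, so is $d\lambda$. The point is a transversal Hopf point.

$3\Rightarrow1$. Suppose there is a Hopf point, scaled so that its eigenvalue is $-\mathrm i$. On a convex relative neighbourhood of it, and for $|r-1|\le\eta$ with $\eta$ small,
$$f(A'/r,B')=\big(-\mathrm ir-\lambda(A',B')\big)\,q(A',B',r),$$
where $q$ is continuous and nonzero. Shrink the neighbourhood so that $|\lambda+\mathrm i|<\eta$. Choose a segment in it at whose endpoints $\operatorname{Re}\lambda$ has opposite signs.

Consider the product of this segment with $[1-\eta,1+\eta]$. The real part of $-\mathrm ir-\lambda$ has opposite signs on one pair of opposite sides, and the imaginary part has opposite signs on the other pair. Thus $f(A'/r,B')$ has winding number $\pm1$ around the boundary. This contradicts the continuous argument given by Lemma 1. ∎

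## 5. The polynomial-time algorithm

We complete the proof of Theorem C. Let $N=|V|$. The exponent obtained is large, and we do not try to optimize it.

**Step 1: cycle lengths.** Condition $(*)$ fails if $G$ has a cycle with more than eight arcs. To detect one, enumerate all directed paths $v_0\dots v_8$ and test whether $v_0$ is reachable from $v_8$ while avoiding $v_1,\dots,v_7$. Assume from now on that there is no such cycle.

**Step 2: a decomposition.** Take a depth-first search forest of $G$. Call the first discovered vertex of a cycle its *top*. All vertices of the cycle are descendants of its top.

Each vertex $v$ of the cycle lies at most $49$ levels below the top (compare [12, Lemma 7]). To see this, follow the tree path from the top to $v$, and return along the cycle by at most seven arcs. This closed walk splits into cycles, each of which uses a returning arc. So there are at most seven of them, each containing at most seven arcs of the tree path.

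Build $V$ from singletons by $N-1$ binary disjoint unions. At each vertex $v$, unite the subtrees of its children one at a time, and then add $v$. Finally unite the trees of the forest. Every set $X$ that occurs is a singleton, a union of whole trees, or a union of subtrees rooted at children of one vertex $v$.

In the second case, no cycle meets both $X$ and its complement. In the third case, such a cycle has its top among the first $49$ vertices of the path from $v$ to its root. Thus, in every case, a packing has at most $8\cdot49=392$ *boundary arcs*, meaning arcs with exactly one end in $X$.

**Step 3: dynamic programming.** An *$X$-piece* is a pair of sets of arcs incident with $X$ such that, in each set, every vertex of $X$ has in-degree and out-degree both $0$ or both $1$. Adding the diagonal edges at uncovered vertices of $X$ gives two edge sets of the bipartite graph $H$. Each covers every row and column of $X$ exactly once.

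The *record* of a piece consists of:

1. the boundary arcs of each set;
2. for each set, the pairing of its boundary arcs by directed paths through $X$, with the signs of these paths;
3. for each set, the numbers of covered $S$-vertices and of positive cycles inside $X$;
4. for the symmetric difference in $H$, the pairing of its boundary edges by paths through $X$, and the number of its cycles inside $X$.

If $X=X_1\sqcup X_2$, the $X$-pieces are exactly the unions of an $X_1$-piece and an $X_2$-piece that agree on the arcs between $X_1$ and $X_2$. Agreement can be read from the two records. The record of the union is computed from them by concatenating paths.

Compute the attainable records from the singletons upward, discarding those with more than $392$ boundary arcs in either set. By Step 2, no restriction of a pair of packings is discarded. There are $N^{O(1)}$ records at each stage.

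At $X=V$, the records with exactly one cycle in item 4 give all values of $(\Delta\ell,\Delta\nu)$ for adjacent packings. Checking them decides $(*)$. ∎

## 6. Fixed stoichiometry

### Proof of Theorem D

For a single negative cycle, the bound is the classical secant criterion; see [13]. We extract one cycle from an eigenvector, in the manner of eigenvalue localization for nonnegative matrices [14].

Let $-y^tAB'=sy^t$ with $y\ne0$, $s\ne0$ and $\operatorname{Re}s\ge0$. Put $u=A^ty$.

If $y_i\ne0$, then $\sum_ju_jB'_{ji}/y_i=-s$. So there is an arc $S_i\to R_j$ with $u_j\ne0$ and
$$\operatorname{Re}\frac{u_j}{A_{ij}y_i}\le0.\tag{3}$$
If $\operatorname{Re}s>0$, we can choose this arc so that (3) is strict.

If $u_j\ne0$, then $\sum_iA_{ij}y_i/u_j=1$. So there is an arc $R_j\to S_i$ with
$$\operatorname{Re}\frac{A_{ij}y_i}{u_j}>0.\tag{4}$$

Following such arcs gives a cycle $C$. It is long, because (3) and (4) cannot both hold for the same pair $(i,j)$. Its columns therefore have two nonzero entries, and
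$$r_k:=-\frac{A_{i_{k+1}j_k}\,y_{i_{k+1}}}{A_{i_kj_k}\,y_{i_k}}=1-\frac{u_{j_k}}{A_{i_kj_k}\,y_{i_k}}.$$
Thus $\operatorname{Re}r_k\ge1$, $r_k\ne1$, and $\prod_kr_k=\operatorname{sign}(C)\,g(C)$. In particular $g(C)>1$, which violates the criterion if $C$ is positive.

If $C$ is negative, the angles $\theta_k=|\operatorname{Arg}r_k|<\pi/2$ sum to at least $\pi$. Hence $\ell=\ell(C)\ge3$. Since $\log\sec$ is increasing and convex on $[0,\pi/2)$,
$$g(C)\ge\prod_k\sec\theta_k\ge\kappa_\ell.$$
The first inequality is strict if $\operatorname{Re}s>0$. This proves sufficiency and the last assertion.

For necessity, take a long cycle $C$. Set $B'_{j_ki_k}=1/A_{i_kj_k}$, and set all other entries of $B'$ to zero. Every solution of
$$(s+1)^\ell=\operatorname{sign}(C)\,g(C)\tag{5}$$
is then an eigenvalue of $-AB'$. If $C$ violates its inequality, some solution has positive real part. ∎

### Proof of Theorem E

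The inequality is the one in Cain's criterion for D-stability of $3\times3$ matrices [15]. The additional point is that it suffices to check it on $\mathcal K$.

Let $M=AB'$ and $t_i=M_{ii}m_i(M)$. Each column of $M$ is a nonnegative combination of the corresponding columns allowed in $\mathcal K$. Hence $M_{ii}\ge0$ and $m_i(M)\ge0$.

The characteristic polynomial of $-M$ is $s^3+a_1s^2+a_2s+a_3$, where
$$a_1=\sum_i M_{ii}\ge0,\qquad a_2=\sum_i m_i(M)\ge0,\qquad a_3=\det M.$$
Its roots satisfy $a_3-a_1a_2=\prod_{i<j}(s_i+s_j)$. If there is a nonreal pair, this product has the sign of the real part of that pair. If all roots are real, $a_3>a_1a_2$ is impossible, since it would force all roots, and hence the product, to be negative. So (H) is equivalent to $a_3\le a_1a_2$ for all $B'$.

Assume the inequalities of the theorem. The vector $(t_1,t_2,t_3,\det M)$ is linear in each column of $M$. It is therefore a nonnegative combination of the corresponding vectors for $K\in\mathcal K$. The set $\{(t,d):t\ge0,\ d\le(\sum_i\sqrt{t_i})^2\}$ is a convex cone. With the Cauchy–Schwarz inequality, this gives
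$$a_3\le\Big(\sum_i\sqrt{t_i}\Big)^2\le a_1a_2.$$

Conversely, assume (H). For $K\in\mathcal K$ and $d_i>0$, the matrix $K\operatorname{diag}(d_i)$ has the form $AB'$. Hence
$$\det K\le\Big(\sum_iK_{ii}d_i\Big)\Big(\sum_im_i(K)/d_i\Big).$$
Take $d_i^2=(m_i(K)+\varepsilon)/(K_{ii}+\varepsilon)$ and let $\varepsilon\to0$. ∎

### Proof of Theorem F

We reduce from the NP-complete problem of deciding whether an undirected graph on $n\ge4$ vertices has a Hamiltonian path between given vertices $a\neq b$.

The function $\log\sec x=x^2/2+\cdots$ has nonnegative Taylor coefficients. Hence $\kappa_\ell$ decreases from $\kappa_3=8$, stays above $1$, and satisfies
$$\kappa_{n-1}-\kappa_n\ge\log\kappa_{n-1}-\log\kappa_n\ge\frac{\pi^2}{2n(n-1)}>\frac4{n^2}.$$
So in polynomial time we can find an integer $P\le8n^2$ such that $\gamma=P/n^2$ satisfies $\kappa_n<\gamma<\kappa_{n-1}$.

Let $A$ have a column $\mathbf e_u-\mathbf e_v$ for each edge $uv$, and one further column $P\mathbf e_a+n^2\mathbf e_b$. Long cycles that avoid the last column are positive and have $g=1$. Long cycles that use it are negative, have $g=\gamma^{\pm1}$, and correspond to $a$–$b$ paths with $\ell$ vertices.

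If there is no Hamiltonian $a$–$b$ path, Theorem D shows that all nonzero eigenvalues in $\mathcal J_A$ have negative real part.

If there is such a path, there is a negative cycle with $\ell=n$ and $g=\gamma>\kappa_n$. Equation (5) then gives a nonreal eigenvalue with positive real part. Multiply one nonzero entry of the corresponding $B'$ by $t\in(0,1]$. The characteristic polynomial becomes
$$(s+t)(s+1)^{n-1}+\gamma t.$$
For small $t$, one root is $-(1+\gamma)t+O(t^2)$ and the others are near $-1$. Zero is never a root. So some $t\in(0,1)$ gives a nonzero imaginary root. ∎

## 7. Two examples

### Theorem C goes beyond the $P_0$ method

Take $A=I$ and
$$B=\begin{pmatrix}0&-1&0\\-1&0&1\\1&0&1\end{pmatrix}.$$
This is the pattern of [1, Example 6.9]. Its DSR$^{[2]}$ graph is not odd\*, and its second compound need not be a $P_0$-matrix.

The five packings have $(\ell,\nu)=(0,0),(1,0),(2,1),(3,1),(3,1)$. Both $\nu$ and $\ell-2\nu$ take only the values $0$ and $1$. So $(*)$ holds, and $\mathcal J$ has (H).

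### Instability without a D-unstable core

Vassena and Stadler [5] conjectured that a network with parameter-rich kinetics cannot be unstable unless it has a D-unstable core. Such a core is a child-selection matrix which, after multiplication by some positive diagonal matrix, has an eigenvalue with positive real part. A child selection assigns to each of some species one reaction in which it is a reactant. So a D-unstable core yields an unstable $-AB'$ in which every column of $B'$ has at most one nonzero entry.

Consider the network
$$X_1\rightleftharpoons3X_2,\qquad3X_1+X_2\rightleftharpoons0,\qquad X_2+X_3\rightleftharpoons3X_4,\qquad3X_3+X_4\rightleftharpoons0.$$
It is reversible, so it admits positive equilibria. Under parameter-rich kinetics, its Jacobians are the matrices $-AB'$ with $B'\in\mathcal Q(A^t)$. Here $A$, and a particular $B_*\in\mathcal Q_0(A^t)$, are
$$A=\begin{pmatrix}1&3&0&0\\-3&1&1&0\\0&0&1&3\\0&0&-3&1\end{pmatrix},\qquad B_*=\begin{pmatrix}1&0&0&0\\0&9&0&0\\0&200&9&0\\0&0&0&1\end{pmatrix}.$$

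*The network admits instability.* We have
$$\det(sI+AB_*)=s^4+220s^3+680s^2+2000s+8100.$$
The third Hurwitz determinant is $220\,(680\cdot2000-220\cdot8100)-2000^2<0$. So there is a root with positive real part, and this persists for nearby $B'\in\mathcal Q(A^t)$.

*The network has no D-unstable core.* We use the following bound, valid for adjacent packings in any $G$:
$$|\Delta\ell|\le1+\sum_{C\in F\triangle F'}(\ell(C)-1).\tag{6}$$
To prove it, discard the common cycles, leaving $k$ cycles in $F$ and $k'$ in $F'$. By adjacency their union is connected, so the two packings share at least $k+k'-1$ vertices. Hence $k+k'-1\le2\min(\ell(F),\ell(F'))$, which rearranges to (6).

Now let $B'\in\mathcal Q_0(A^t)$ have at most one nonzero entry in each column. The underlying graph of $(A,B')$ consists of two squares joined by the edge $S_2R_3$, and all directed cycles are negative. Each species has at most one outgoing arc, so each square supports at most one long cycle.

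If the arc $S_2\to R_3$ is present, the first square supports no long cycle. If it is absent, no cycle uses the joining edge. In either case, a connected union of cycles contains at most one long cycle.

By (6), all adjacent packings satisfy $|\Delta\ell|\le2$, and $\nu\equiv0$. Theorem C, together with Theorem B at $\theta=0$, shows that $-AB'$ has no eigenvalue with positive real part. The conjecture is therefore false.

## References

1. D. Angeli, M. Banaji, C. Pantea, Combinatorial approaches to Hopf bifurcations in systems of interacting elements, *Commun. Math. Sci.* 12 (2014), 1101–1133. Numbering follows arXiv:1301.7076.
2. M. Banaji, The determinant of the second additive compound of a square matrix: a formula and applications, arXiv:1806.07162.
3. D. Angeli, M. A. Al-Radhawi, E. D. Sontag, A robust Lyapunov criterion for nonoscillatory behaviors in biological interaction networks, *IEEE Trans. Automat. Control* 67 (2022).
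4. B. Fiedler, Global Hopf bifurcation in networks with fast feedback cycles, arXiv:1903.09996.
5. N. Vassena, P. F. Stadler, Unstable cores are the source of instability in chemical reaction networks, arXiv:2308.11486.
6. A. Blokhuis, P. F. Stadler, N. Vassena, Stoichiometric recipes for periodic oscillations in reaction networks, arXiv:2508.15273.
7. C. Jeffries, V. Klee, P. van den Driessche, When is a matrix sign stable?, *Canad. J. Math.* 29 (1977).
8. C. A. Eschenbach, C. R. Johnson, Sign patterns that require real, nonreal or pure imaginary eigenvalues, *Linear Multilinear Algebra* 29 (1991), 299–311.
9. Spectral-angle realizability in topology-constrained matrix families, arXiv:2612.12926.
10. J. J. McDonald, D. D. Olesky, M. J. Tsatsomeros, P. van den Driessche, Ray patterns of matrices and nonsingularity, *Linear Algebra Appl.* 267 (1997).
11. A. Barvinok, Computing the permanent of (some) complex matrices, *Found. Comput. Math.* 16 (2016).
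12. A. Göke, D. Marx, M. Mnich, Hitting long directed cycles is fixed-parameter tractable, arXiv:2003.05267.
13. M. Arcak, E. D. Sontag, A passivity-based stability criterion for a class of interconnected systems and applications to biochemical reaction networks, arXiv:0705.3188.
14. R. B. Kellogg, A. B. Stephens, Complex eigenvalues of a non-negative matrix with a specified graph, *Linear Algebra Appl.* 20 (1978).
15. B. E. Cain, Real, 3×3, D-stable matrices, *J. Res. Nat. Bur. Standards* 80B (1976).
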